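\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cell}{\operatorname{cell}}
\newcommand{\half}{\operatorname{half}}
\newcommand{\wri}{\operatorname{write}}
\newcommand{\rea}{\operatorname{read}}
\newcommand{\GR}{\mathrm{GR}}

\title{On the $(4r-5,4)$-problem of Brown, Erd\H{o}s and S\'os for every uniformity $r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Write $f^{(r)}(n;s,k)$ for the largest size of an $n$-vertex $r$-uniform hypergraph in which any $k$ edges cover more than $s$ vertices. The Brown--Erd\H{o}s--S\'os conjecture predicts that $f^{(r)}(n;rk-2k+3,k)=o(n^2)$. For $k=4$ and $k=5$, the constructions of Ruzsa and Szemer\'edi and of Erd\H{o}s, Frankl and R\"odl, which rest on Behrend's progression-free sets, give $n^2\exp(-O(\sqrt{\log n}))$ edges.

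We show that this bound is not the truth in any uniformity: for every $r\ge3$ and $k\in\{4,5\}$, one can have $n^2\exp(-(\log n)^{2/5+o(1)})$ edges. We also show that, for $k=4$, all forbidden configurations except one can be avoided with $n^2\exp(-O((\log\log n)^3))$ edges. As an application, we bound two generalised Ramsey numbers at the quadratic threshold. The conjecture itself is not decided here.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{$(s,k)$-configuration} is an $r$-uniform hypergraph (an \emph{$r$-graph}) with $k$ edges and at most $s$ vertices. Brown, Erd\H{o}s and S\'os~\cite{BES} asked for the largest number $f^{(r)}(n;s,k)$ of edges in an $n$-vertex $r$-graph that contains no such configuration. They showed that this function is quadratic in $n$ when $s=rk-2k+2$, and this case is by now well understood. For triple systems, Delcourt and Postle~\cite{DP} proved that $n^{-2}f^{(3)}(n;k+2,k)$ converges. Glock, Kim, Lichev, Pikhurko and Sun~\cite{GKLPS} found the limit for $k=5,6,7$ in every uniformity, and further values followed; see~\cite{CWZ} and the references there.

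Much less is known when one more vertex is allowed. The Brown--Erd\H{o}s--S\'os conjecture, in the two-sided form proposed by Erd\H{o}s, Frankl and R\"odl~\cite{EFR}, says that
\begin{equation}\label{eq:conj}
 n^{2-o(1)}\le f^{(r)}(n;rk-2k+3,k)=o(n^2)\qquad\text{for all fixed $r,k\ge3$.}
\end{equation}
For $k=3$, this is the $(6,3)$-theorem of Ruzsa and Szemer\'edi~\cite{RS} and its extension to all $r$ in~\cite{EFR}. Weaker forms of the upper bound for larger $k$ appear in~\cite{CGLS,KL,SS}. The lower bound in~\eqref{eq:conj} holds for $k=4,5,7,8$, see Ge and Shangguan~\cite{GS}, and Kong, Shangguan and Wang~\cite{KSW} recently proved it for $k=6$.

These lower bounds all come from hypergraphs without \emph{triangles}, that is, without three edges meeting pairwise in three distinct vertices. For $k\in\{4,5\}$, forbidding triangles in a linear $r$-graph is already enough, and Behrend's construction~\cite{Behrend} gives
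\begin{equation}\label{eq:Behrend}
 f^{(r)}(n;rk-2k+3,k)\ge n^2\exp\big(-O(\sqrt{\log n})\big).
\end{equation}
No triangle-free construction is known to do better, apart from the implied constant (see~\cite{EHPS} for the constant). To our knowledge, \eqref{eq:Behrend} is the best published bound for $k=4$ and $k=5$.

In this paper, we lower the exponent $1/2$ of $\log n$ in~\eqref{eq:Behrend}, simultaneously for all uniformities.

\begin{theorem}\label{th:main}
For every $r\ge3$ there is $C$ such that, for all large $n$, some linear $r$-graph on $n$ vertices has at least
\[
 n^2\exp\big(-C(\log n)^{2/5}(\log\log n)^3\big)
\]
edges and contains neither a $(4r-5,4)$-configuration nor a $(5r-7,5)$-configuration. In particular, this is a lower bound on $f^{(r)}(n;4r-5,4)$ and on $f^{(r)}(n;5r-7,5)$.
\end{theorem}

The statement gets stronger as $r$ grows, because new configurations appear. For $r\ge4$, one has to exclude the \emph{fan}, which consists of three edges through a common vertex and a fourth edge meeting each of them elsewhere. One also has to exclude configurations whose shared vertices are spread over four or five parts. Our second result shows that all of these can be avoided at a far smaller cost.

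Call four edges $X_1,\dots,X_4$ of an $r$-partite $r$-graph a \emph{parallelogram} if, for three distinct parts $V_j,V_a,V_b$, the pair $X_1,X_2$ meets in $V_j$, the pairs $X_1,X_3$ and $X_2,X_4$ meet in $V_a$, and the pairs $X_1,X_4$ and $X_2,X_3$ meet in $V_b$. Thus the traces of these edges on three parts form a $(7,4)$-configuration.

\begin{theorem}\label{th:second}
For every $r\ge4$ there is $C$ such that, for all large $n$, some linear $r$-partite $r$-graph on $n$ vertices has at least
\[
 n^2\exp\big(-C(\log\log n)^3\big)
\]
edges, contains no fan, and has no $(4r-5,4)$-configurations other than parallelograms.
\end{theorem}

Both theorems fall short of deciding the upper bound in~\eqref{eq:conj}, since the densities that we obtain tend to zero. What they show is that, if the conjecture holds for $k=4$ or $k=5$, then it does not hold with a bound of Behrend's shape, however large the uniformity is.

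\medskip
\noindent\textbf{An application to generalised Ramsey numbers.}
Let $\GR(n,p,q)$ be the least number of colours in an edge-colouring of $K_n$ under which every $p$-clique sees at least $q$ colours. Erd\H{o}s and Gy\'arf\'as~\cite{EG} showed that this function becomes quadratic at $q=\binom p2-\lfloor p/2\rfloor+2$. For even $p$, its leading coefficient there is given by a Brown--Erd\H{o}s--S\'os limit~\cite{BCD}. For odd $p$, the relevant problem is~\eqref{eq:conj} with $r=4$.

\begin{corollary}\label{cr:GR}
Both $\GR(n,11,52)$ and $\GR(n,13,74)$ are at most $\binom n2-n^2\exp(-(\log n)^{2/5+o(1)})$.
\end{corollary}

\begin{proof}
Take the $4$-graph $G$ of Theorem~\ref{th:main}. Inside each edge of $G$, pick two disjoint pairs and give them a common colour used nowhere else; this is possible as $G$ is linear. Give every other pair its own colour. We use $\binom n2-|G|$ colours. Any $11$ vertices span at most three edges of $G$, and so see at least $55-3$ colours. Any $13$ vertices span at most four edges of $G$, and so see at least $78-4$ colours.
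\end{proof}

\noindent\textbf{Organisation of the paper.}
Section~\ref{se:notation} fixes notation. Section~\ref{se:overview} describes the construction informally and names the sources of its ingredients. The proofs are in Section~\ref{se:lower}, and Section~\ref{se:conclusion} contains some remarks.

\section{Notation}\label{se:notation}

The uniformity $r\ge3$ is fixed, and implied constants may depend on $r$ only. We write $[n]=\{1,\dots,n\}$. An $r$-graph is \emph{linear} if any two of its edges share at most one vertex. The parts of an $r$-partite $r$-graph are called $V_1,\dots,V_r$.

For $x\in\Z_m$, we regard $x/m$ as a point of $\R/\Z$, and write $\{x/m\}$ for its representative in $[0,1)$. The distance from a real number $\alpha$ to the nearest integer is $\|\alpha\|$. The standard inner product and Euclidean norm are $\langle\cdot,\cdot\rangle$ and $|\cdot|$. A \emph{form} is a $\Z_m$-linear map $\Z_m^2\to\Z_m$. Forms, and other functions of one coordinate, are applied to vectors coordinate by coordinate.

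Four distinct edges $X_1,\dots,X_4$ of a linear $r$-partite $r$-graph form a \emph{kite of type $(j,a,b,a',b')$} if the pairs
\[
 X_1X_2,\quad X_1X_3,\quad X_2X_3,\quad X_1X_4,\quad X_2X_4
\]
meet in the parts $V_j,V_a,V_b,V_{a'},V_{b'}$ respectively. Here we require that $j,a,b$ are distinct, that $j,a',b'$ are distinct, and that $(a,b)\ne(a',b')$. So a kite is a union of two triangles with two common edges. A type is \emph{standard} if it is of one of the following kinds:
\begin{itemize}
\item[(P)] $(a',b')=(b,a)$, so that the kite is a parallelogram;
\item[(F)] $a=a'$, so that the kite is a fan;
\item[(S)] $a\ne a'$, $b\ne b'$ and $a\ne b'$.
\end{itemize}
We fix a power of two $t\ge r^5$. There are at most $t$ standard types.

\section{Overview of the proofs}\label{se:overview}

We build a linear $r$-graph with $n$ vertices in each part and $n^2$ edges. We then colour its edges so that no kite is monochromatic, and keep the largest colour class.

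Suppose first that the edges are the points of $(\Z_m^2)^d$ and the vertices are their images under $r$ forms. Every triangle then yields a three-term progression in $\Z_m^d$. Behrend's argument~\cite{Behrend} spends $2^{O(d)}$ colours to make sure that the progression does not wrap around modulo $m$, and about $dm^2$ colours to put it on a sphere. Balancing the two costs gives~\eqref{eq:Behrend}. We keep the sphere, but we use the fourth edge of a kite to prevent wrapping much more cheaply.

Among the five equations that describe a kite, we single out one, the \emph{marked} equation. Suppose that it is violated while the other four hold. Then the error can be computed from a set of edges of the kite, which we call \emph{tied}. Moreover, when all five equations hold, some form takes a common value $w$ on the tied edges.

To exploit this, we append a second block of coordinates in which the marked equation is violated on purpose. Each edge adds to one of its vertices a vector $A(u)$, where $u$ is computed from its first block. The tied edges agree on $w$, so they can all take inner products with the same vector $B(w)$. Recording these inner products in the colour forces
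\[
 \langle A(u),B(w)\rangle\approx\langle A(u'),B(w)\rangle
\]
for the two edges in the marked equation. We choose $A$ and $B$ so that this implies that $2u$ and $2u'$ are close in every coordinate, which rules out wrapping.

Many entries of $A(u)$ fit into the digits of a single coordinate, so the second block needs only $d/2$ coordinates. It is in turn treated by a third block with $d/4$ coordinates, and so on.

Unless the kite is a parallelogram, one of $u,u'$ equals $w$, and it is enough to test equality with $w$. This is cheap and gives Theorem~\ref{th:second}. In a parallelogram, $u$ and $u'$ are symmetric about $w$, and we have to break the symmetry. We do so by recording the first coordinate in which $u$ differs noticeably from $w$. The cost of this step is responsible for the exponent $2/5$.

Several ingredients come from earlier work. Kong, Shangguan and Wang~\cite{KSW} also perturb each coordinate by a nonlinear function of the previous one, and analyse a configuration at the first place where its edges differ; they use a cubic term to exclude grids. Breaking symmetry by the first differing position is the idea of Cole and Vishkin~\cite{CV}. Approximating a comparison of words by a short inner product, through the Johnson--Lindenstrauss lemma, is in the spirit of the approximate rank bounds of Alon, Lee, Shraibman and Vempala~\cite{ALSV}.

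\section{Lower bounds}\label{se:lower}

\subsection{Kites}

We first reduce both theorems to statements about kites.

\begin{lemma}\label{lm:kites}
In a linear $r$-partite $r$-graph, every $(4r-5,4)$-configuration can be labelled as a kite of standard type, and every fan as a kite of kind \textup{(F)}. Every $(5r-7,5)$-configuration contains a $(4r-5,4)$-configuration.
\end{lemma}

\begin{proof}
For a set of $k$ edges, let $I=\sum_v(\deg v-1)$, where $v$ ranges over their union. The union has $rk-I$ vertices.

Let $k=4$ and $I\ge5$. A vertex of degree $4$ would give $I=3$ by linearity. If there is a vertex of degree $3$, then the fourth edge must meet each of the three edges through it, so we have a fan. Calling the fourth edge $X_2$, we obtain a kite with $a=a'$.

Otherwise, at least five pairs of edges meet, all in different vertices. Label the edges so that these include all pairs except possibly $X_3X_4$. Distinct vertices of one edge lie in distinct parts, so $j,a,b$ are distinct and so are $j,a',b'$. Since all degrees are at most $2$, we have $a\ne a'$ and $b\ne b'$. If the type is not of kind (P), then $a\ne b'$ or $a'\ne b$. After exchanging $X_3$ and $X_4$ if necessary, it is of kind (S).

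Now let $k=5$ and $I\ge7$. The vertices of degree at least $2$ have total degree at most $2I$, so some edge contains at most $2I/5$ of them. Deleting this edge leaves four edges with $I\ge21/5$, and hence with $I\ge5$.
\end{proof}

From now on, $m\equiv1\pmod{r!}$. Thus $2$ and all differences of distinct elements of $[r]$ are units of $\Z_m$. For $i\in[r]$, put
\[
 \lambda_i(x,y)=x+iy\qquad\text{and}\qquad e_i=(-i,1).
\]
Then $\lambda_i(e_k)=i-k$, and the kernel of $\lambda_i$ consists of the multiples of $e_i$. Any two of the forms $\lambda_i$ determine a point of $\Z_m^2$, and any two of the vectors $e_i$ are a basis. Also,
\begin{equation}\label{eq:three}
 (k-i)\lambda_j=(k-j)\lambda_i+(j-i)\lambda_k,\qquad (k-i)e_j=(k-j)e_i+(j-i)e_k .
\end{equation}

To a standard type $\tau=(j,a,b,a',b')$ we attach five equations in $q_1,\dots,q_4\in\Z_m^2$:
\begin{equation}\label{eq:five}
\begin{gathered}
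 \lambda_j(q_1)=\lambda_j(q_2),\qquad \lambda_a(q_1)=\lambda_a(q_3),\qquad \lambda_b(q_2)=\lambda_b(q_3),\\
 \lambda_{a'}(q_1)=\lambda_{a'}(q_4),\qquad \lambda_{b'}(q_2)=\lambda_{b'}(q_4).
\end{gathered}
\end{equation}
The \emph{marked equation} is the first one for kinds (P) and (F), and the second one for kind (S). We write it as $\lambda_c(q_1)=\lambda_c(q_\iota)$, so that $(c,\iota)$ is $(j,2)$ or $(a,3)$. In each case, the index $c$ occurs in no other equation. The \emph{tied set} is $T=\{1,3,4\}$ for kind (F), and $T=\{3,4\}$ otherwise. Note that $T$ contains $1$ or $\iota$ unless $\tau$ is of kind (P).

\begin{lemma}\label{lm:forms}
For every standard type, there are forms $\mu$, $\phi$ and $\nu_i$ $(i\in T)$ with $\sum_{i\in T}\nu_i=0$ and the following properties.
\begin{enumerate}
\item[(a)] If the four unmarked equations hold, then $\lambda_c(q_\iota-q_1)=\sum_{i\in T}\nu_i(q_i)$.
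\item[(b)] If all five equations hold, then $\mu(q_i)$ has the same value $w$ for all $i\in T$. For kind \textup{(P)}, we also have $\mu(q_1)+\mu(q_2)=2w$.
\item[(c)] If all five equations hold, then $\phi(q_2-q_1)=\phi(q_1-q_3)=2\mu(q_\iota-q_1)$, and this value is zero only if $q_1=\dots=q_4$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:three}, the solutions of all five equations are given by
\begin{equation}\label{eq:solution}
 q_2-q_1=he_j,\qquad q_3-q_1=h\,\frac{b-j}{b-a}\,e_a,\qquad q_4-q_1=h\,\frac{b'-j}{b'-a'}\,e_{a'},
\end{equation}
where $h\in\Z_m$. For each kind, we prove (a) and (b), and we check that $\mu(q_\iota-q_1)=\rho h$ on these solutions for some unit $\rho$. Part (c) then follows by taking the form $\phi$ with $\phi(e_j)=2\rho$ and $\phi(e_a)=-2\rho(b-a)/(b-j)$.

\smallskip
\noindent\textbf{Kind (P).} Write $\lambda_j=\alpha\lambda_a+\beta\lambda_b$, where $\alpha=(b-j)/(b-a)$ and $\beta=(j-a)/(b-a)$. Put $\mu=\alpha\lambda_a-\beta\lambda_b$, $\nu_3=-\mu$ and $\nu_4=\mu$. The unmarked equations give
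\[
 \mu(q_3)=\alpha\lambda_a(q_1)-\beta\lambda_b(q_2),\qquad \mu(q_4)=\alpha\lambda_a(q_2)-\beta\lambda_b(q_1).
\]
Hence $\mu(q_4)-\mu(q_3)=\lambda_j(q_2-q_1)$ and $\mu(q_3)+\mu(q_4)=\mu(q_1)+\mu(q_2)$. This proves (a) and (b). Here $\rho=\mu(e_j)=2(a-j)(b-j)/(b-a)$.

\smallskip
\noindent\textbf{Kind (F).} Since $a=a'$, we have $b\ne b'$, and we can write $\lambda_j=\beta\lambda_b+\beta'\lambda_{b'}$. Put $\mu=\lambda_a$, $\nu_1=-\lambda_j$, $\nu_3=\beta\lambda_b$ and $\nu_4=\beta'\lambda_{b'}$. The unmarked equations give $\lambda_j(q_2)=\nu_3(q_3)+\nu_4(q_4)$, which is (a). Part (b) is part of~\eqref{eq:five}. Here $\rho=a-j$.

\smallskip
\noindent\textbf{Kind (S).} Since $b\ne b'$, we can define $\mu$ by
\[
 \mu(e_b)=a-b,\qquad \mu(e_{b'})=\frac{(a-j)(b'-a')}{j-a'} .
\]
Put $\nu_3=\mu$ and $\nu_4=-\mu$. If the unmarked equations hold, then there are $g,h\in\Z_m$ with
\[
 q_2-q_1=he_j,\qquad q_3-q_2=ge_b,\qquad q_2-q_4=h\,\frac{j-a'}{b'-a'}\,e_{b'} .
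\]
Therefore $\mu(q_3-q_4)=g(a-b)+h(a-j)=\lambda_a(q_3-q_1)$, which proves (a) and (b). Expanding $e_a$ in the basis $e_b,e_{b'}$ by~\eqref{eq:three}, we get
\[
 \mu(e_a)=\frac{(a-b)(a-a')(b'-j)}{(b'-b)(j-a')} .
\]
This is a unit, and so is $\rho=\mu(e_a)(b-j)/(b-a)$.
\end{proof}

\subsection{Tests}

Let $d\ge\max\{100,2t\}$ be a power of two, and put
\[
 Q=2d+2,\qquad M=d^3 .
\]
For $x\in\Z_m$, define $\cell(x)=\lfloor Q\{2x/m\}\rfloor$ and $\half(x)=\lfloor2\{x/m\}\rfloor$. We need two facts:
\begin{gather}
 \cell(x)=\cell(x')\ \Longrightarrow\ \|2(x-x')/m\|<1/Q,\label{eq:close}\\
 \cell(x)=\cell(x'),\ \ \half(x)=\half(x'),\ \ x+x'=2w\ \Longrightarrow\ \cell(w)=\cell(x).\label{eq:convex}
\end{gather}
The first is clear. For the second, the hypotheses put $\{x/m\}$ and $\{x'/m\}$ in a common interval $[\frac{k}{2Q},\frac{k+1}{2Q})$. Both their sum and $2\{x/m\}$ then lie in $[\frac kQ,\frac{k+1}Q)$.

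A \emph{test} on $\Z_m^{d'}$ is a function $\Phi:\Z_m^{d'}\times\Z_m^{d'}\to\{0,1\}$, together with an integer $N\ge100$, called its \emph{cost}, and two maps $A_\Phi,B_\Phi:\Z_m^{d'}\to\{-d,\dots,d\}^N$ such that
\begin{equation}\label{eq:test}
 \big|\langle A_\Phi(u),B_\Phi(w)\rangle-N\,\Phi(u,w)\big|\le N/10\qquad\text{for all $u,w$.}
\end{equation}
We obtain tests from the following version of the Johnson--Lindenstrauss lemma.

\begin{theorem}[Achlioptas~\cite{Ach}]\label{th:JL}
There is an absolute constant $C_0$ with the following property. Let $0<\varepsilon<1$, let $Y$ be a set of at least two points in $\R^k$, and let $N\ge C_0\varepsilon^{-2}\log|Y|$ be an integer. Then there is an $N\times k$ matrix $S$ with entries $\pm1$ such that, for all $x,y\in Y$,
\[
 (1-\varepsilon)N|x-y|^2\le|S(x-y)|^2\le(1+\varepsilon)N|x-y|^2 .
\]
\end{theorem}

\begin{lemma}\label{lm:tests}
Let $d'\le d$ be a power of two.
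\begin{enumerate}
\item[(a)] There is a test $\Phi$ on $\Z_m^{d'}$ of cost $O(d'\log d)$ such that $\Phi(u,w)=1$ if and only if $\cell(u)=\cell(w)$.
\item[(b)] Let $D<d$ be a power of two. There is a family of $O((d'/D+1)\log d)$ tests on $\Z_m^{d'}$, of total cost $O(d'D^2\log^2d)$, with the following property. If $u+u'=2w$ and $\Phi(u,w)=\Phi(u',w)$ for every $\Phi$ in the family, then $\cell(u)=\cell(u')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We start with a general observation. Suppose that a $\{0,1\}$-valued function can be written as $\Phi(u,w)=\langle x(u),y(w)\rangle$. Suppose also that the vectors $x(u),y(w)$ have entries in $\{0,\pm1\}$, have at most $s\le d$ nonzero entries each, and take at most $Z$ values in total, where $Z\ge2$. Apply Theorem~\ref{th:JL} to these vectors and their negatives, with $\varepsilon=1/(10s)$. By polarisation,
\[
 |\langle Sx,Sy\rangle-N\langle x,y\rangle|\le\varepsilon N(|x|^2+|y|^2)/2\le N/10 .
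\]
The entries of $Sx$ and $Sy$ are integers of absolute value at most $s$. So $\Phi$ is a test of cost $O(s^2\log Z)$.

For (a), take $x(u)=y(u)$ to be the standard basis vector indexed by $\cell(u)$. Here $s=1$ and $Z=Q^{d'}$.

For (b), split the coordinates into blocks of length $D'=\min\{D,d'\}$. Fix a block, and number its coordinates $1,\dots,D'$. For $0\le i\le D'$, let $E_i(u,w)$ be $1$ if $\cell(u)$ and $\cell(w)$ agree in the first $i$ coordinates of the block, and $0$ otherwise. Encode the triples $(i,\cell(u_i),\half(u_i))$ injectively by nonzero words $\omega_i(u)\in\{0,1\}^R$, where $R=O(\log d)$. Define
\[
 \Omega(u,w)=\sum_{i=1}^{D'}\big(E_{i-1}(u,w)-E_i(u,w)\big)\,\omega_i(u).
\]
This is the zero word if $\cell(u)$ and $\cell(w)$ agree on the block. Otherwise it is $\omega_i(u)$, where $i$ is the first coordinate in which they differ.

The tests for this block are the $R$ bits of $\Omega$. Each bit has the form $\sum_{i=0}^{D'}c_i(u)E_i(u,w)$ with $c_i(u)\in\{0,\pm1\}$. Index coordinates by the words of length at most $D'$ over $\{0,\dots,Q-1\}$. Let $x(u)$ have entry $c_i(u)$ at the prefix of $\cell(u)$ of length $i$, for each $i$, and let $y(w)$ have entry $1$ at each prefix of $\cell(w)$; all other entries are zero. The bit equals $\langle x(u),y(w)\rangle$. The observation applies with $s=D'+1$ and $Z=2(2Q)^{D'}$, and gives cost $O(D'^3\log d)$. There are $Rd'/D'$ tests altogether, so the stated bounds on their number and total cost hold.

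Finally, suppose that $u+u'=2w$ and $\Omega(u,w)=\Omega(u',w)$. If this word is nonzero, then there is $i$ such that
\[
 \cell(u_i)=\cell(u_i')\ne\cell(w_i)\qquad\text{and}\qquad\half(u_i)=\half(u_i'),
\]
contrary to~\eqref{eq:convex}. So the word is zero, and both $\cell(u)$ and $\cell(u')$ agree with $\cell(w)$ on the block.
\end{proof}

Next, we store $J$ small integers in one residue modulo $m$. For an integer array $A=(A_{i,k})$, with $i\in[d'']$ and $k\in[J]$, define vectors in $\Z_m^{d''}$ by
\[
 \wri(A)_i=\sum_{k=1}^JA_{i,k}\lfloor m/M^k\rfloor,\qquad \rea(A)_i=\sum_{k=1}^JA_{i,k}M^{k-1}.
\]
We call the positions $(i,k)$ \emph{slots}.

\begin{lemma}\label{lm:slots}
Let $m\ge JM^{J+1}$. Let $A$ and $B$ be arrays with entries in $\{-d,\dots,d\}$, where $B$ has at most $N$ nonzero entries. Then
\[
 \left\|\frac{\langle\rea(B),\wri(A)\rangle}{m}-\frac{\langle A,B\rangle}{M}\right\|\le\frac3d\cdot\frac NM .
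\]
\end{lemma}

\begin{proof}
Fix a slot $(i,k)$, and consider $M^{k-1}\wri(A)_i/m$. Removing the floors changes this by at most $JdM^{J-1}/m\le d/M^2$, and turns it into $\sum_{k'}A_{i,k'}M^{k-1-k'}$. The terms with $k'<k$ are integers. The term with $k'=k$ is $A_{i,k}/M$. The remaining terms add up to at most $2d/M^2$ in absolute value. Multiplying by $B_{i,k}$ and summing over the slots gives an error of at most $3d^2N/M^2=3N/(dM)$.
\end{proof}

\subsection{The construction}

Put $d_\ell=d/2^\ell$ for $0\le\ell\le L$, where $L$ is defined by $d_L=t$. Note that $\sum_\ell d_\ell=2d-t$.

Let $\mathcal T$ be a set of standard types. For each $\ell<L$ and $\tau\in\mathcal T$, let $\mathcal F_{\ell,\tau}$ be a family of tests on $\Z_m^{d_\ell}$. If $\tau$ is of kind (P), we take the family from Lemma~\ref{lm:tests}(b), for some block length $D$. Otherwise, we take the single test from Lemma~\ref{lm:tests}(a). Let $K$ be the total number of tests in all these families.

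\begin{proposition}\label{pr:main}
Suppose that $1\le J\le d$ and $m\ge JM^{J+1}$, and that each family $\mathcal F_{\ell,\tau}$ has total cost at most $Jd_{\ell+1}/t$. Then there is a linear $r$-partite $r$-graph, with parts of size $m^{2d-t}$ and with at least
\[
 m^{2(2d-t)}\exp\big(-O((K+\log m)\log d)\big)
\]
edges, that contains no kite whose type belongs to $\mathcal T$.
\end{proposition}

\begin{proof}
We write $c_\tau$, $\mu_\tau$, $\phi_\tau$, $T_\tau$ and $\nu_{\tau,i}$ for the data attached to $\tau$ in and before Lemma~\ref{lm:forms}.

\medskip
\noindent\textbf{The hypergraph.}
Each part $V_i$ is a copy of $\prod_{\ell=0}^L\Z_m^{d_\ell}$, and we call its $\ell$-th factor \emph{level $\ell$}. For $\ell<L$, assign to the types $\tau\in\mathcal T$ pairwise disjoint sets $I_{\ell+1,\tau}$ of $d_{\ell+1}/t$ coordinates of level $\ell+1$. Each such set carries $Jd_{\ell+1}/t$ slots. So we can give each test in $\mathcal F_{\ell,\tau}$ as many of these slots as its cost, without overlaps. We regard $A_\Phi(u)$ and $B_\Phi(w)$ as arrays supported on the slots of $\Phi$. For $u\in\Z_m^{d_\ell}$, put
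\[
 W_{\ell,\tau}(u)=\wri\Big(\sum_{\Phi\in\mathcal F_{\ell,\tau}}A_\Phi(u)\Big)\in\Z_m^{d_{\ell+1}} .
\]
This vector is supported on $I_{\ell+1,\tau}$.

For every $p=(p_0,\dots,p_L)$ with $p_\ell\in(\Z_m^2)^{d_\ell}$, we define an edge $X(p)$. Its vertex in $V_i$ equals $\lambda_i(p_0)$ on level $0$, and
\begin{equation}\label{eq:vertex}
 \lambda_i(p_{\ell+1})+\sum_{\tau\in\mathcal T:\ c_\tau=i}W_{\ell,\tau}\big(\mu_\tau(p_\ell)\big)
\end{equation}
on level $\ell+1$. Any two vertices of $X(p)$ determine $p_0$. They then determine the sums in~\eqref{eq:vertex} on level $1$, hence $p_1$, and so on. Thus we obtain a linear $r$-graph with $m^{2(2d-t)}$ edges.

\medskip
\noindent\textbf{The colouring.}
Given $z\in\Z_m^{d_\ell}$, let $\theta(z)$ be the least element of $\{0,\frac1{d+1},\dots,\frac d{d+1}\}$ such that
\begin{equation}\label{eq:gap}
 \|z_k/m-\theta(z)\|\ge1/Q\qquad\text{for every coordinate $k$.}
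\end{equation}
It exists because the $d+1$ open arcs of radius $1/Q$ around these points are disjoint, while $z$ has at most $d$ coordinates. Let $\tilde z$ be the integer vector congruent to $z$ whose entries lie in the interval $(\theta(z)m,\theta(z)m+m)$.

The colour of $X(p)$ consists of the following data:
\begin{enumerate}
\item[(C1)] the vector $p_L$;
\item[(C2)] for all $\ell<L$ and $\tau\in\mathcal T$, the numbers $\theta(z)$ and $|\tilde z|^2$, where $z=\phi_\tau(p_\ell)$;
\item[(C3)] for all $\ell<L$, $\tau\in\mathcal T$, $\Phi\in\mathcal F_{\ell,\tau}$ and $i\in T_\tau$, the interval $[\frac kM,\frac{k+1}M)$ of $\R/\Z$ that contains
\[
 \frac1m\Big\langle\rea\big(B_\Phi(\mu_\tau(p_\ell))\big),\ \nu_{\tau,i}(p_{\ell+1})\Big\rangle .
\]
\end{enumerate}
The number of colours is at most
\[
 m^{2t}\cdot\big((d+1)(4dm^2+1)\big)^{tL}\cdot M^{3K}=\exp\big(O((K+\log m)\log d)\big).
\]
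So it remains to show that no kite of a type in $\mathcal T$ is monochromatic.

\medskip
\noindent\textbf{Excluding kites.}
Suppose that $X(p^1),\dots,X(p^4)$ is a monochromatic kite of type $\tau\in\mathcal T$. We drop the index $\tau$ from its data. Let $\ell$ be the first level such that $p^1_\ell,\dots,p^4_\ell$ are not all equal. By (C1), we have $\ell<L$.

By the choice of $\ell$, the four edges receive the same perturbation~\eqref{eq:vertex} on level $\ell$ (or none, if $\ell=0$). Hence $p^1_\ell,\dots,p^4_\ell$ satisfy all five equations~\eqref{eq:five} in every coordinate. Put $u_i=\mu(p^i_\ell)$. By Lemma~\ref{lm:forms}(b), all $u_i$ with $i\in T$ are equal to one vector $w$.

\begin{claim}\label{cl:tests}
For every $\Phi\in\mathcal F_{\ell,\tau}$, we have $\Phi(u_1,w)=\Phi(u_\iota,w)$.
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:tests}]
Let $N$ be the cost of $\Phi$, and put $\xi=\rea(B_\Phi(w))$. This vector is supported on $I_{\ell+1,\tau}$.

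In the coordinates of $I_{\ell+1,\tau}$, only the vertices of $V_c$ are perturbed. The index $c$ occurs only in the marked equation, so $p^1_{\ell+1},\dots,p^4_{\ell+1}$ satisfy the four unmarked equations in these coordinates. The edges $X(p^1)$ and $X(p^\iota)$ share their vertex in $V_c$. Together with Lemma~\ref{lm:forms}(a), this shows that, on $I_{\ell+1,\tau}$,
\begin{equation}\label{eq:defect}
 W_{\ell,\tau}(u_1)-W_{\ell,\tau}(u_\iota)=\lambda_c(p^\iota_{\ell+1}-p^1_{\ell+1})=\sum_{i\in T}\nu_i(p^i_{\ell+1}).
\end{equation}
Since $3\in T$ and $\sum_{i\in T}\nu_i=0$, the right-hand side equals
\[
 \sum_{i\in T\setminus\{3\}}\big(\nu_i(p^i_{\ell+1})-\nu_i(p^3_{\ell+1})\big).
\]

All edges with index in $T$ use the same vector $\xi$ in (C3), because they share the value $w$. As they have the same colour, each of the at most two summands above has inner product with $\xi$ that, divided by $m$, is within $1/M$ of an integer. By~\eqref{eq:defect},
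\[
 \left\|\frac{\langle\xi,W_{\ell,\tau}(u_1)\rangle}m-\frac{\langle\xi,W_{\ell,\tau}(u_\iota)\rangle}m\right\|\le\frac2M .
\]
Different tests occupy disjoint slots. So, by Lemma~\ref{lm:slots} and~\eqref{eq:test}, for every $u$ the number $\langle\xi,W_{\ell,\tau}(u)\rangle/m$ is within $(\frac1{10}+\frac3d)\frac NM$ of $\frac NM\Phi(u,w)$ modulo $1$. Using $N,d\ge100$, we conclude that
\[
 \left\|\frac NM\big(\Phi(u_1,w)-\Phi(u_\iota,w)\big)\right\|\le\Big(\frac2N+\frac15+\frac6d\Big)\frac NM<\frac NM .
\]
Since $N\le Jd\le d^2\le M/2$, the two values of $\Phi$ must be equal.
\end{proof}

It follows that $\cell(u_1)=\cell(u_\iota)$. Indeed, if $\tau$ is of kind (P), then $\iota=2$ and $u_1+u_2=2w$ by Lemma~\ref{lm:forms}(b), so Lemma~\ref{lm:tests}(b) applies. Otherwise, one of $u_1,u_\iota$ equals $w$. The equality test then takes the value $1$ on one of them, and hence on both.

By~\eqref{eq:close}, the vector $2(u_\iota-u_1)$ is congruent to an integer vector $\Delta$ whose entries are less than $m/Q$ in absolute value. Put $z_i=\phi(p^i_\ell)$. By Lemma~\ref{lm:forms}(c), we have $z_2\equiv z_1+\Delta$ and $z_3\equiv z_1-\Delta$ modulo $m$. By (C2), the three vectors $z_1,z_2,z_3$ have the same value $\theta$. By~\eqref{eq:gap}, the entries of $\tilde z_1\pm\Delta$ still lie in $(\theta m,\theta m+m)$. Hence $\tilde z_2=\tilde z_1+\Delta$ and $\tilde z_3=\tilde z_1-\Delta$. Using (C2) once more, we get
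\[
 2|\Delta|^2=|\tilde z_2|^2+|\tilde z_3|^2-2|\tilde z_1|^2=0 .
\]
So $\Delta=0$, and Lemma~\ref{lm:forms}(c) gives $p^1_\ell=\dots=p^4_\ell$. This contradicts the choice of $\ell$.
\end{proof}

\subsection{Lower bounds in Theorems~\ref{th:main} and~\ref{th:second}}

In both proofs, $d$ runs over a geometric sequence of powers of two, and $J=J(d)\le d$ is specified below. Put $m_0=JM^{J+1}$.

Given a large $n$, take the largest $d$ in the sequence with $r(2m_0)^{2d}\le n$. Then take the largest $m\equiv1\pmod{r!}$ with $rm^{2d-t}\le n$. We have $m\ge2m_0-r!\ge m_0$. In both proofs, $d\log m_0$ grows by a bounded factor from one value of $d$ to the next, so
\begin{equation}\label{eq:params}
 \log m=\Theta(J\log d)\qquad\text{and}\qquad\log n=\Theta(dJ\log d).
\end{equation}
Since $m\ge d^6$, we also have $(1+r!/m)^{2d}\le2$, and therefore $m^{2d-t}\ge n/(2r)$. After adding isolated vertices, Proposition~\ref{pr:main} thus gives an $n$-vertex $r$-graph with at least
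\begin{equation}\label{eq:final}
 n^2\exp\big(-O(K\log d+J\log^2d)\big)
\end{equation}
edges, provided that its hypothesis on the costs holds.

\begin{proof}[Proof of Theorem~\ref{th:main}]
Let $\mathcal T$ consist of all standard types. Let $D$ run over the powers of two, and put $d=D^3$. By Lemma~\ref{lm:tests}, each family $\mathcal F_{\ell,\tau}$ has total cost $O(d_\ell D^2\log^2d)$. Hence we may take $J=\lceil C_1D^2\log^2d\rceil$ for a suitable constant $C_1$, and $J\le d$ when $n$ is large. The number of tests is
\[
 K=O\Big(\sum_{\ell<L}(d_\ell/D+1)\log d\Big)=O(D^2\log d).
\]
By~\eqref{eq:params}, we have $\log n=\Theta(D^5\log^3D)$. So the exponent in~\eqref{eq:final} has absolute value
\[
 O(D^2\log^4D)=O\big((\log n)^{2/5}(\log\log n)^{3}\big).
\]
The resulting linear $r$-graph has no kite of standard type. By Lemma~\ref{lm:kites}, it has no $(4r-5,4)$-configuration and no $(5r-7,5)$-configuration.
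\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:second}]
Let $\mathcal T$ consist of the types of kinds (F) and (S), and let $d$ run over the powers of two. Each family $\mathcal F_{\ell,\tau}$ is now a single test of cost $O(d_\ell\log d)$. So we may take $J=\lceil C_2\log d\rceil$ for a suitable constant $C_2$, and $K=O(\log d)$. The exponent in~\eqref{eq:final} has absolute value $O(\log^3d)$, which is $O((\log\log n)^3)$ by~\eqref{eq:params}. By Lemma~\ref{lm:kites}, the resulting $r$-graph has no fan, and all its $(4r-5,4)$-configurations are parallelograms.
\end{proof}

\section{Concluding remarks}\label{se:conclusion}

Our proof of Theorem~\ref{th:main} gives a colouring statement as well. Before we pass to a colour class, every pair of vertices from different parts lies in exactly one edge. So, for infinitely many $n$, there is a transversal design with $r$ groups of size $n$ whose blocks can be coloured with $\exp((\log n)^{2/5+o(1)})$ colours without a monochromatic $(4r-5,4)$-configuration.

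The gap between our two theorems comes entirely from Lemma~\ref{lm:tests}(b), where a block of $D$ coordinates costs about $D^3$ slots. If the cost could be reduced to $D^\gamma$ for some $\gamma>1$, up to logarithmic factors and with as few tests, then the same proof would replace $2/5$ by $(\gamma-1)/(2\gamma-1)$. It would be interesting to know whether the bound of Theorem~\ref{th:second} holds, for every $r$, with parallelograms excluded too.

The method uses the fourth edge of a kite in an essential way, and says nothing new about the case $k=3$. It also needs an unbounded number of colours, so it does not give a counterexample to~\eqref{eq:conj}.

\end{document}
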